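\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\P{{\mathbb P}}
\def\A{{\mathbb A}}
\def\F{{\mathbb F}}
\def\O{{\mathcal O}}
\def\I{{\mathcal I}}
\def\J{{\mathcal J}}
\def\m{{\mathfrak m}}
\def\q{{\mathfrak q}}
\def\bP{{\mathbf P}}
\def\bQ{{\mathbf Q}}
\def\KK{\overline{K}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\End}{End}

\title[Local heights along arbitrary orbits]
{The dynamical Lang--Siegel problem for arbitrary orbits}
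\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a surjective self-morphism of a smooth projective variety over a number field, and let $Y$ be a closed subscheme.
We compare the local heights of the points $f^n(x)\notin Y$ with respect to $Y$ with their ample heights, without assuming that the orbit is generic or Zariski dense.
We deduce from Vojta's conjecture that, for every orbit of exponential height growth, the ratio tends to zero apart from the contribution of an explicit exceptional set.
For divisors on $\P^N$ that avoid this set, the estimate is uniform in the map, the divisor and the point, and every orbit contains only finitely many integral points.
We also prove an unconditional version, over any global field, with $O((\log L)^{\dim Y+1})$ exceptions among the first $L$ iterates. This exponent is attained in positive characteristic.
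\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We call a variety \emph{nice} if it is smooth, projective and geometrically irreducible.
In this introduction, $K$ is a number field, $X$ is a nice variety over $K$, and $f\colon X\to X$ is a surjective morphism. Such a morphism is finite and flat. We fix an ample height $h_H\geq 1$ on $X$.
Our subject is the following question of Matsuzawa.

\begin{que}[{\cite[Question 1.1]{Mat23}}]\label{q:main}
Let $Y\subset X$ be a proper closed subscheme, with local heights $\lambda_{Y,v}$ and global height $h_Y$, and let $x\in X(K)$.
\begin{enumerate}
\item When is $h_Y(f^n(x))=o(h_H(f^n(x)))$?
\item Given a place $v$, when is $\lambda_{Y,v}(f^n(x))=o(h_H(f^n(x)))$?
\end{enumerate}
\end{que}

Part (1) is about greatest common divisors along orbits. Part (2), the dynamical Lang--Siegel problem, governs the integral points in an orbit and the relative sizes of their coordinates.
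Silverman \cite{Sil93} solved (2) on $\P^1$. Yasufuku \cite{Yas15} studied it on $\P^N$ under Vojta's conjecture.
Matsuzawa \cite{Mat23} found a condition on the multiplicities of $f$ above $Y$ which suffices for (2) when $\dim Y=0$.
For general $Y$ he proved that it suffices under two further hypotheses: Vojta's conjecture holds, and the orbit is \emph{generic}, meaning that it meets each proper closed subset finitely often \cite[Theorem 1.16]{Mat23}.
Results of the same shape for (1) are in \cite{Hua,Mat20}, and unconditional cases for generic orbits are in \cite{Mat25}.

Less is known about (2) unconditionally when $\dim Y>0$.
If in addition $Y$ contains no periodic subvariety of positive dimension, the set of $n$ for which the ratio exceeds a given $\epsilon>0$ has Banach density zero \cite{Mat24}.
On $\P^2$, Huang and Xie \cite{HX} exclude long runs of consecutive integral points in dense orbits.

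A proof of Vojta's conjecture was announced in December 2026 \cite{OAI}. We have not examined that proof, so we keep the conjecture as an explicit hypothesis wherever it is used.
Even if the conjecture is granted, the hypothesis of genericity remains. It fails for orbits that are not dense, and for dense orbits it is the dynamical Mordell--Lang conjecture.
Without it, \cite{Mat23} shows only that the bad iterates are not Zariski dense, whereas Silverman's theorem says that there are finitely many.

We remove genericity and prove finiteness in every dimension. By a separate method, we also obtain an unconditional bound for the number of bad iterates.

\subsection{Arithmetic degrees}
The limit
\[
\alpha_f(x)=\lim_{n\to\infty} h_H(f^n(x))^{1/n}
\]
exists \cite{KS} and is called the \emph{arithmetic degree} of $x$.
If $\alpha=\alpha_f(x)>1$, then $h_H(f^n(x))\asymp n^l\alpha^n$ for some integer $l\geq0$, by Sano \cite[Theorem 1.1]{San}. Hence there is a constant $C_0$ such that
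\begin{equation}\label{eq:growth}
h_H(f^n(x))\leq C_0\,\alpha^{-k}\,h_H(f^{n+k}(x))\qquad(n,k\geq0).
\end{equation}
If $X=\P^N$ and $f$ is given by forms of degree $d\geq2$, every point with infinite orbit has arithmetic degree $d$.

\subsection{Multiplicities}
Write $e_f(z)$ for the multiplicity of $f$ at a point $z$ (see Section \ref{sec:mult}).

\begin{defn}
For $y\in X$ and $\alpha>1$, put
\[
e_{f,-}(y)=\lim_{t\to\infty}\ \max_{f^t(z)=y}e_{f^t}(z)^{1/t},
\qquad
E_f(\alpha)=\{y\in X\mid e_{f,-}(y)\geq\alpha\}.
\]
We call $E_f(\alpha)$ the \emph{exceptional set}.
\end{defn}

By work of Dinh, Favre and Gignac, collected in \cite[Theorem 4.8]{Mat23}, the limit exists and $E_f(\alpha)$ is a proper closed subset.
It is the union of the periodic cycles of subvarieties along which the geometric mean of $e_f$ is at least $\alpha$.
Matsuzawa's condition mentioned above is $Y\cap E_f(\alpha_f(x))=\emptyset$.
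The exceptional set is empty if $f$ is \'etale, and $E_f(d)$ is empty for a Zariski general endomorphism of $\P^N$ of degree $d$ \cite[\S5.4]{DS}.

\subsection{Main theorems}
We say that $Y$ has \emph{codimension at most one in} a subvariety $V$ if $Y\cap V$ is non-empty and has dimension at least $\dim V-1$.
The first theorem puts no condition on $Y$ and none on the Zariski closure of the orbit.

\begin{thm}\label{thm:main}
Assume Vojta's conjecture.
Let $x\in X(K)$ satisfy $\alpha_f(x)>1$, and put $x_n=f^n(x)$ and $E=E_f(\alpha_f(x))$.
Let $Y\subset X$ be a proper closed subscheme, $S$ a finite set of places, and $\epsilon>0$.
Then there are a number $m>0$ and finitely many subvarieties $V_1,\dots,V_s$, in each of which $Y$ has codimension at most one, such that the following hold for all large $n$.
\begin{enumerate}
\item If $x_n\notin V_1\cup\dots\cup V_s$, then
\[
h_Y(x_n)\leq\epsilon\,h_H(x_n)+m\,h_{Y\cap E}(x_n).
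\]
\item If $x_n\notin Y$ and $v\in S$, then
\[
\lambda_{Y,v}(x_n)\leq\epsilon\,h_H(x_n)+m\,\lambda_{Y\cap E,v}(x_n).
\]
\end{enumerate}
\end{thm}

Since $\lambda_{Y\cap E,v}\leq\lambda_{Y,v}+O(1)$, this reduces Question \ref{q:main}(2) to the exceptional set.

\begin{cor}\label{cor:limit}
Under the assumptions of Theorem \ref{thm:main}, let $n\to\infty$ through the integers with $x_n\notin Y$. Then
\[
\frac{\lambda_{Y,v}(x_n)}{h_H(x_n)}\to0
\quad\Longleftrightarrow\quad
\frac{\lambda_{Y\cap E,v}(x_n)}{h_H(x_n)}\to0.
\]
In particular, the ratio on the left tends to zero if $Y\cap E=\emptyset$.
\end{cor}

On projective space the constants can be chosen independently of the map, the divisor and the point.
Let $h$ be the naive height of points, forms and endomorphisms. For a form $F$ of degree $\delta$, put
\[
\lambda_{F,v}(z)=\log\frac{\|F\|_v\|z\|_v^\delta}{|F(z)|_v},
\]
where $\|\cdot\|_v$ is the maximum norm.

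\begin{thm}\label{thm:uniform}
Assume Vojta's conjecture. Fix $N,\delta\geq1$, $d\geq2$, a finite set $S$ of places of $K$, and $\epsilon>0$.
There are constants $T$ and $C$ with the following property.
Let $f$ be any endomorphism of $\P^N_K$ of degree $d$, and let $F$ be any form of degree $\delta$ over $K$ whose divisor $D$ does not meet $E_f(d)$. Then
\[
\sum_{v\in S}\lambda_{F,v}(z)\leq\epsilon\,h(z)+C\bigl(h(f)+h(F)+1\bigr)
\]
for all $z\in f^T(\P^N(K))$ outside $D$.
\end{thm}

A subset of $(\P^N\setminus D)(K)$ is \emph{$(D,S)$-integral} if $\sum_{v\notin S}\lambda_{F,v}$ is bounded on it.
We write $\hat h_f$ for the canonical height.

\begin{cor}[Integral points in orbits]\label{cor:integral}
Assume Vojta's conjecture, and let $f$, $F$, $D$, $S$ be as in Theorem \ref{thm:uniform}.
\begin{enumerate}
\item If $R$ is $(D,S)$-integral, then $R\cap O_f(x)$ is finite, of cardinality bounded independently of $x\in\P^N(K)$.
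\item If $x\in\P^N(K)$ has infinite orbit, $f^n(x)\notin D$, and
\[
\sum_{v\in S}\lambda_{F,v}(f^n(x))\geq\epsilon\,h(f^n(x)),
\]
then
\[
n\leq C'+\log_d^+\frac{h(f)+h(F)+1}{\hat h_f(x)},
\]
where $C'$ depends only on $N,d,\delta,K,S,\epsilon$.
\end{enumerate}
\end{cor}

\begin{proof}
On $R$ we have $\sum_{v\in S}\lambda_{F,v}=\delta h+O(1)$.
By Theorem \ref{thm:uniform} with $\epsilon=1/2$ and Northcott's theorem, $R\cap f^T(\P^N(K))$ is finite.
An orbit has at most $T$ points outside $f^T(\P^N(K))$, which gives (1).
For (2), apply the theorem with $\epsilon/2$ and use the estimate
\begin{equation}\label{eq:CS}
|\hat h_f-h|\leq C_{N,d}\,(h(f)+1)
\end{equation}
of Call and Silverman \cite[Theorem 3.1]{CS}.
For $n\geq T$ we get $d^n\hat h_f(x)\ll h(f)+h(F)+1$.
\end{proof}

For $N=1$, Hsia and Silverman \cite{HS} proved unconditionally a bound of the shape (2) for the \emph{number} of such $n$.
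The next corollary is the dynamical Lang--Siegel conjecture \cite[Conjecture 21.4]{survey}, under the corrected hypothesis of \cite[Corollary 1.23]{Mat23}.

\begin{cor}[Dynamical Lang--Siegel for $\P^N_\Q$]\label{cor:dls}
Assume Vojta's conjecture.
Let $f$ be an endomorphism of $\P^N_\Q$ of degree $d\geq2$ such that $E_f(d)$ does not meet the hyperplane $T_0=0$.
Let $x\in\P^N(\Q)$ be any point with infinite orbit, and write $f^n(x)=(a_0(n):\dots:a_N(n))$ with coprime integers $a_i(n)$. Then
\[
\frac{\log|a_0(n)|}{\log\max_i|a_i(n)|}\to1
\]
as $n\to\infty$ through the integers with $a_0(n)\neq0$.
\end{cor}

\begin{proof}
The ratio equals $1-\lambda_{T_0,\infty}(f^n(x))/h(f^n(x))$, so Corollary \ref{cor:limit} applies.
\end{proof}

Our last theorem is unconditional. It uses no Diophantine approximation beyond Liouville's inequality.

\begin{thm}\label{thm:sparse}
Let $x$, $x_n$ and $E$ be as in Theorem \ref{thm:main}. Let $Y\subset X$ be a non-empty proper closed subscheme and $v$ a place.
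There is a constant $C$ such that, for all $1\leq\tau\leq L$, the number of $n\leq L$ with
\begin{equation}\label{eq:bad}
x_n\notin Y,\qquad
\lambda_{Y,v}(x_n)\geq e^{-\tau}h_H(x_n),\qquad
\lambda_{E,v}(x_n)\leq h_H(x_n)^{1/2}
\end{equation}
is at most
\[
C\,\tau\,\bigl(\log(2L/\tau)\bigr)^{\dim Y+1}.
\]
If $Y\cap E=\emptyset$, the third condition in \eqref{eq:bad} may be omitted.
\end{thm}

\begin{rmk}\
\begin{enumerate}
\item For fixed $\tau$, Theorem \ref{thm:sparse} bounds the counting function by a power of $\log L$, where \cite{Mat24} gives $o(L)$. It also allows $Y$ to contain periodic subvarieties.
\item When $\tau$ grows, it gives information that Theorem \ref{thm:main} does not.
For example, if $Y\cap E=\emptyset$ and $a>0$, then $\lambda_{Y,v}(x_n)\leq n^{-a}h_H(x_n)$ for all but $O((\log L)^{\dim Y+2})$ of the $n\leq L$ with $x_n\notin Y$.
\item The proof works over every global field (Theorem \ref{thm:gap}).
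In positive characteristic the analogue of Theorem \ref{thm:main} is false, and the exponent $\dim Y+1$ is optimal (Example \ref{ex:charp}).
\item Two things are not proved here. Without Vojta's conjecture we do not obtain the limit along all $n$. With or without it, we do not determine the set of $n$ with $x_n\in Y$ or $x_n\in V_i$, which is a dynamical Mordell--Lang problem.
\end{enumerate}
\end{rmk}

As in \cite{Sil93,Mat23}, the proof of Theorem \ref{thm:main} applies a Diophantine inequality to $x_{n-t}$ and $f^{-t}(Y)$ for a large fixed $t$.
The new step treats the iterates lying in an exceptional subvariety $V$ of that inequality.
For these, we apply Vojta's conjecture again on the components of $f^{-t}(V)$, with a larger $t$.
We have no control over the singularities of these components.
However, we bound the vanishing orders of $f^{-t}(Y)$ on them in terms of Mather discrepancies, with a constant that depends only on $V$ and the multiplicity of $f^t$. This makes Noetherian induction possible.
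We therefore use Vojta's conjecture for resolutions of subvarieties, and not only for blow-ups of $X$.

\medskip
\noindent{\bf Organization of the paper.}
Section \ref{sec:heights} recalls local heights and Vojta's conjecture.
Section \ref{sec:mult} gives a uniform bound for multiplicities outside the exceptional set.
Section \ref{sec:sing} contains the estimate on singular subvarieties.
Theorems \ref{thm:main} and \ref{thm:uniform} are proved in Section \ref{sec:proof}.
Theorem \ref{thm:sparse} is proved in Section \ref{sec:gap}, which is independent of Sections \ref{sec:sing} and \ref{sec:proof}.

\medskip
\noindent{\bf Convention.}
\begin{itemize}
\item Varieties are irreducible and reduced, and subvarieties are closed. Closed subsets carry the reduced structure. Intersections of subschemes are scheme-theoretic.
\item $\I_Y$ is the ideal sheaf of $Y$, and $O_f(x)=\{f^n(x)\mid n\geq0\}$.
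\item The absolute values $|\cdot|_v$, $v\in M_K$, of a global field $K$ are normalized so that the product formula and the triangle inequality hold.
\end{itemize}

\section{Local heights and Vojta's conjecture}\label{sec:heights}

Let $X$ be a projective variety over a global field $K$.
A closed subscheme $Y$ has local heights $\lambda_{Y,v}\colon X(K)\to[0,\infty]$, which are infinite exactly on $Y(K)$, and a global height $h_Y=\sum_v\lambda_{Y,v}$ \cite{Sil87}. We take $\lambda_{\emptyset,v}=0$.
Up to $M_K$-bounded functions, local heights commute with pull-back, are monotone in $Y$, are additive for products of ideals, and satisfy
\[
\lambda_{Y\cap Y',v}=\min\{\lambda_{Y,v},\lambda_{Y',v}\}.
\]
If $\Supp Y\subset\Supp Y'$, then $\lambda_{Y,v}\leq m\lambda_{Y',v}+O(1)$ for some $m$.
Liouville's inequality says that $h_Y=O(h_H)$ outside $Y$.

\begin{conj}[Vojta {\cite[Conjecture 3.4.3]{Voj87}}]\label{conj:vojta}
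Let $W$ be a nice variety over a number field $K$, with canonical divisor $K_W$.
Let $D$ be a simple normal crossing divisor, $B$ a big divisor, $S$ a finite set of places, and $\epsilon>0$. Then
\[
\sum_{v\in S}\lambda_{D,v}+h_{K_W}\leq\epsilon\,h_B+O(1)
\]
on the $K$-points of some dense open subset of $W$.
\end{conj}

\section{Multiplicities}\label{sec:mult}

In this section the ground field is arbitrary, and points are scheme points.
Let $g$ be a finite flat morphism of varieties.
The \emph{multiplicity} $e_g(z)$ is the length of the local ring of the geometric fiber of $g$ at a geometric point above $z$.
It is upper semicontinuous in $z$, is at most $\deg g$, and satisfies
\begin{equation}\label{eq:mult}
e_{g'\circ g}(z)=e_g(z)\,e_{g'}(g(z)),\qquad
\m_z^{e_g(z)}\subset\m_{g(z)}\O_z.
\end{equation}
If the ground field is algebraically closed, $z$ is closed, and $\q\subset\O_{g(z)}$ has finite colength, then
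\begin{equation}\label{eq:colength}
\dim\O_z/\q\O_z=e_g(z)\dim\O_{g(z)}/\q.
\end{equation}
See \cite[\S4]{Mat23} for these standard facts. The proofs there apply to geometric fibers in any characteristic.

\begin{lem}\label{lem:uniformmult}
Let $f\colon U\to U$ be a finite surjective self-morphism of a smooth variety in characteristic zero, and let $\alpha>1$.
Then $E=\{y\in U\mid e_{f,-}(y)\geq\alpha\}$ is closed, and there are $C_1\geq1$ and $\beta\in(1,\alpha)$ such that
\begin{equation}\label{eq:ebound}
e_{f^t}(z)\leq C_1\beta^t\qquad\text{whenever }t\geq0\text{ and }f^t(z)\notin E.
\end{equation}
\end{lem}

\begin{proof}
By \cite[Theorem 4.8]{Mat23}, for any finite flat surjective self-morphism of a variety in characteristic zero the limit $e_{f,-}$ exists and is upper semicontinuous. So $E$ is closed.
We have $e_{f,-}(f(y))\geq e_{f,-}(y)$ by \eqref{eq:mult}, so $f(E)\subset E$.

For $s\geq1$, the set $E_s=f^s(\{z\mid e_{f^s}(z)\geq\alpha^s\})$ is closed, and $\bigcap_sE_s\subset E$.
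As $U$ is Noetherian, $\bigcap_{s\leq s_0}E_s\subset E$ for some $s_0$.
Choose $\beta\in(1,\alpha)$ such that, for $1\leq s\leq s_0$, every integer smaller than $\alpha^s$ is at most $\beta^s$.
Put $C_1=(\deg f)^{s_0}$.

The bound is clear for $t<s_0$. Let $t\geq s_0$ and $f^t(z)\notin E$.
Then $f^t(z)\notin E_s$ for some $s\leq s_0$, and so
\[
e_{f^t}(z)=e_{f^{t-s}}(z)\,e_{f^s}(f^{t-s}(z))\leq\beta^s e_{f^{t-s}}(z).
\]
Since $f^{t-s}(z)\notin E$, induction on $t$ finishes the proof.
\end{proof}

\section{Vanishing orders on singular subvarieties}\label{sec:sing}

Let $k$ be an algebraically closed field of characteristic zero.
Let $W\subset\P^M_k$ be a subvariety of dimension $w\geq1$, and let $\mu\colon\widetilde W\to W$ be a projective resolution of singularities.
The image of
\[
\mu^*\Omega^w_{\P^M}\longrightarrow\omega_{\widetilde W}
\]
is $\J\cdot\omega_{\widetilde W}$ for a non-zero ideal sheaf $\J$.
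For a prime divisor $G\subset\widetilde W$, the number $\hat k_G=\ord_G\J$ is the \emph{Mather discrepancy} of $G$, in the sense of de Fernex, Ein and Ishii \cite{dFEI}.

We note two properties. First, if $\dim\mu(G)\leq w-2$, then $d\mu$ is not injective along $G$, so $\hat k_G\geq1$.
Second, suppose that $\J=\O(-\widehat K)$ for a divisor $\widehat K$. Since $\Omega^w_{\P^M}(w+1)$ is globally generated,
\begin{equation}\label{eq:bpf}
\omega_{\widetilde W}(-\widehat K)\otimes\mu^*\O(w+1)\quad\text{is globally generated.}
\end{equation}
The twist $w+1$ does not depend on the degree or the singularities of $W$.

For smooth $W$, the next lemma is the classical fact that the log canonical threshold is at least the inverse of the multiplicity, which is used in \cite[\S7]{Mat23}.

\begin{lem}\label{lem:mather}
Let $\tilde z$ be a smooth closed point of a prime divisor $G\subset\widetilde W$, and put $z=\mu(\tilde z)$.
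Let $g_1,\dots,g_w$ be elements of the maximal ideal of $\O_{W,z}$ which generate an ideal of finite colength $e$. Then
\[
\ord_G(g_1\circ\mu)\leq e\,(\hat k_G+1).
\]
\end{lem}

\begin{proof}
We omit $\mu$ when pulling back functions, and write $(\O,\m)$ for $\O_{W,z}$.
Among affine coordinates of $\P^M$ centered at $z$, choose $u_1,\dots,u_w$ such that $du_1\wedge\dots\wedge du_w$ has order $\hat k_G$ along $G$.
For $c\in k$ put
\[
\pi_1=u_1,\qquad\pi_i=g_i+cu_i\quad(2\leq i\leq w),\qquad\q_c=(g_1,\pi_2,\dots,\pi_w).
\]
The form $d\pi_1\wedge\dots\wedge d\pi_w$ is a polynomial in $c$. Its coefficients have order at least $\hat k_G$ along $G$, and its leading coefficient is $du_1\wedge\dots\wedge du_w$. Hence, for all but finitely many $c$,
\begin{equation}\label{eq:jac}
\ord_G(d\pi_1\wedge\dots\wedge d\pi_w)=\hat k_G.
\end{equation}

We have $\dim\O/(\q_c+\m^{e+1})\leq e$ for $c=0$, and therefore for all but finitely many $c$.
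For such $c$ we get $\m^e\subset\q_c+\m^{e+1}$. By Nakayama's lemma $\m^e\subset\q_c$, so $\dim\O/\q_c\leq e$.
Fix $c$ with this property and with \eqref{eq:jac}.

Make the completion $\widehat\O$ a module over $k[[s_1,\dots,s_w]]$ by $s_1\mapsto g_1$ and $s_i\mapsto\pi_i$ for $i\geq2$.
By Nakayama's lemma for complete rings, it is generated by $e$ elements.
The Cayley--Hamilton theorem gives a relation
\[
\pi_1^e+\sum_{j=1}^e a_j(g_1,\pi_2,\dots,\pi_w)\,\pi_1^{e-j}=0,
\qquad a_j\in k[[s_1,\dots,s_w]].
\]
Put $P=s_1^e+\sum_ja_j(0,s_2,\dots,s_w)s_1^{e-j}$ and $\pi=(\pi_1,\dots,\pi_w)$. Then $P(\pi)\in g_1\widehat\O$.

Now work in the completed local ring of $\widetilde W$ at $\tilde z$. This is a power series ring in which $G$ is defined by one of the variables.
For $Q\in k[[s_1,\dots,s_w]]$ we have
\[
d(Q(\pi))\wedge d\pi_2\wedge\dots\wedge d\pi_w
=(\partial_1Q)(\pi)\,d\pi_1\wedge\dots\wedge d\pi_w,
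\]
where $\partial_1=\partial/\partial s_1$.
The left side has order at least $\ord_GQ(\pi)-1$. By \eqref{eq:jac},
\[
\ord_GQ(\pi)\leq\ord_G(\partial_1Q)(\pi)+\hat k_G+1.
\]
Apply this to $Q=P,\partial_1P,\dots,\partial_1^{e-1}P$. Since $\partial_1^eP=e!$ is a unit,
\[
\ord_Gg_1\leq\ord_GP(\pi)\leq e(\hat k_G+1).\qedhere
\]
\end{proof}

\section{Heights associated with subschemes along orbits}\label{sec:proof}

In this section $K$ is a number field, and we assume Conjecture \ref{conj:vojta}.

\subsection{Induction on subvarieties}
In order to treat families as well, we use the following setting.
\begin{itemize}
\item $X\subset\P^M_K$ is a projective variety, and $h_H$ is $1$ plus the naive height.
\item $U\subset X$ is a smooth dense open subset, and $f\colon U\to U$ is finite and surjective.
\item $E\subset X$ is a closed subset containing $X\setminus U$, and \eqref{eq:ebound} holds for some $C_1\geq1$ and $\beta>1$.
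\item $Y\subset X$ is a proper closed subscheme, and $S$ is a finite set of places.
\end{itemize}
The point of the next proposition is that $c_V$ does not depend on $t$.

\begin{prop}\label{prop:stratum}
For each subvariety $V\subset X$ not contained in $Y$, there is a constant $c_V$ with the following property.
For every $t\geq1$ there are $m>0$ and a closed subset $V'\subsetneq V$ containing $Y\cap V$ such that, if $y\in U(K)$ and $z=f^t(y)\in V\setminus V'$, then
\begin{equation}\label{eq:stratloc}
\lambda_{Y,v}(z)\leq c_V\beta^th_H(y)+m\lambda_{Y\cap E,v}(z)+m\qquad(v\in S).
\end{equation}
Unless $Y$ has codimension at most one in $V$, we also have
\begin{equation}\label{eq:stratglob}
h_Y(z)\leq c_V\beta^th_H(y)+mh_{Y\cap E}(z)+m.
\end{equation}
\end{prop}

\begin{proof}
The statement is trivial if $\dim V=0$ or if $(V\cap U)(K)$ is not dense in $V$.
So we may assume that $V$ is geometrically irreducible of dimension $w\geq1$ and meets $U$.

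\emph{Step 1: a bound depending only on $V$.}
Choose a form $F_0$ of positive degree in the ideal of $Y$ which does not vanish identically on $V$.
Choose forms $F_1,\dots,F_w$ of the same degree such that $F_0,\dots,F_w$ have no common zero on $V$.
They define a finite morphism $\phi\colon V\to\P^w$. Let $c$ bound the lengths of its geometric fibers.
For $p\in(Y\cap V)(\KK)$, pull back affine coordinates centered at $\phi(p)$. This gives $g_1,\dots,g_w$ in the maximal ideal of $X_{\KK}$ at $p$ with
\begin{equation}\label{eq:params}
g_1\in\I_{Y,p},\qquad\dim\O_{V,p}/(g_1,\dots,g_w)\leq c.
\end{equation}
Here and below, local rings at $\KK$-points are taken over $\KK$.

\emph{Step 2: comparison of divisors.}
Fix $t$, and let $W$ be the closure in $X$ of an irreducible component of $f^{-t}(V\cap U)$. It has dimension $w$, since $f$ is finite and flat.
It suffices to prove the inequalities for $y\in(W\cap U)(K)$ outside a proper closed subset $W'\subset W$.
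Indeed, there are finitely many $W$, and each $f^t(W'\cap U)$ has dimension less than $w$.
In particular we may assume that $W(K)$ is dense, so that $W$ is geometrically irreducible.

Take a projective resolution $\mu\colon\widetilde W\to W$ over $K$ such that $\nu=f^t\circ\mu$ extends to a morphism $\widetilde W\to X$ and
\[
\I_Y\O_{\widetilde W}=\O(-A),\qquad
\I_{Y\cap E}\O_{\widetilde W}=\O(-B),\qquad
\J=\O(-\widehat K)
\]
for effective divisors $A,B,\widehat K$. The first two ideals are pulled back by $\nu$.
We also require $D=A_{\rm red}$ to have simple normal crossings.
Since $f^t\colon U\to U$ is proper, its graph is closed in $X\times U$. Therefore $\mu(\nu^{-1}(U))\subset U$.

Let $G$ be a component of $A_{\KK}$. If $\nu(G)\subset E$, then $G$ is a component of $B_{\KK}$.
Otherwise choose a smooth closed point $\tilde z\in G$ with $p=\nu(\tilde z)\notin E$.
Then $q=\mu(\tilde z)$ lies in $U$, and $f^t(q)=p\in Y\cap V$.
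By \eqref{eq:colength}, \eqref{eq:ebound} and \eqref{eq:params}, the pull-back of $\I_{V,p}+(g_1,\dots,g_w)$ has colength at most $cC_1\beta^t$ in $\O_{X,q}$.
So the functions $g_i\circ f^t$ generate an ideal of colength at most $cC_1\beta^t$ in $\O_{W,q}$.
Lemma \ref{lem:mather} gives
\[
\ord_GA\leq\ord_G(g_1\circ\nu)\leq cC_1\beta^t(\hat k_G+1).
\]
Hence, for some $m>0$,
\begin{equation}\label{eq:div1}
A\leq cC_1\beta^t(D+\widehat K)+mB.
\end{equation}

Suppose that $Y$ does not have codimension at most one in $V$.
Then each $G$ with $\nu(G)\not\subset E$ satisfies $\dim\mu(G)=\dim\nu(G)\leq w-2$, so $\hat k_G\geq1$. In this case
\begin{equation}\label{eq:div2}
A\leq2cC_1\beta^t\widehat K+mB.
\end{equation}

\emph{Step 3: heights.}
By \eqref{eq:bpf},
\[
h_{\widehat K}\leq h_{K_{\widetilde W}}+(w+1)\,h_H\circ\mu+O(1).
\]
Apply Conjecture \ref{conj:vojta} to $(\widetilde W,D)$, with the big line bundle $\mu^*\O(1)$ and $\epsilon=1$. On the $K$-points of a dense open subset we get
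\[
\sum_{v\in S}\lambda_{D,v}+h_{\widehat K}\leq(w+2)\,h_H\circ\mu+O(1).
\]
Shrink this subset so that $\mu$ is an open immersion on it and it misses $A+B+\widehat K$.
Local heights are non-negative, so the right side bounds both $h_{\widehat K}$ and $\lambda_{D+\widehat K,v}$ for $v\in S$.
Now \eqref{eq:div1} gives \eqref{eq:stratloc}, and \eqref{eq:div2} gives \eqref{eq:stratglob}, with $c_V=2cC_1(w+2)$ and a larger $m$.
\end{proof}

\begin{prop}\label{prop:key}
Let $\gamma>\beta$ and $t_0\geq1$. There are $T\geq t_0$, $m>0$, and subvarieties $V_1,\dots,V_s$, in each of which $Y$ has codimension at most one, with the following property.
For $y\in U(K)$ put
\[
z=f^T(y),\qquad\Theta(y)=\max_{t_0\leq t\leq T}\gamma^t\,h_H(f^{T-t}(y)).
\]
\begin{enumerate}
\item If $z\notin\bigcup_iV_i$, then $h_Y(z)\leq\Theta(y)+mh_{Y\cap E}(z)+m$.
\item If $z\notin Y$ and $v\in S$, then $\lambda_{Y,v}(z)\leq\Theta(y)+m\lambda_{Y\cap E,v}(z)+m$.
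\end{enumerate}
\end{prop}

\begin{proof}
We build a family $\mathcal V$ of subvarieties, starting from $X$.
For each member $V\not\subset Y$, choose $t_V\geq t_0$ with $c_V\beta^{t_V}\leq\gamma^{t_V}$.
Apply Proposition \ref{prop:stratum} with $t=t_V$, and add the irreducible components of $V'$ to the family.
Dimensions drop at each step, so $\mathcal V$ is finite.
Let $T$ be the largest $t_V$, and let $m$ be the largest of the constants obtained.
Let the $V_i$ be the members of $\mathcal V$ in which $Y$ has codimension at most one. These include the members contained in $Y$.

Given $y$, let $V$ be a member of least dimension containing $z$.
Under the hypothesis of (1) or of (2) we have $V\not\subset Y$, and $z\notin V'$ by minimality.
Now apply Proposition \ref{prop:stratum} to the point $f^{T-t_V}(y)$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:uniform}}

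\begin{proof}[Proof of Theorem \ref{thm:main}]
Any two ample heights that are at least $1$ are comparable. So we may assume that $h_H$ is as in the previous subsection.
Put $\alpha=\alpha_f(x)$ and $U=X$. Take $\beta<\alpha$ from Lemma \ref{lem:uniformmult}, and fix $\gamma\in(\beta,\alpha)$.
Choose $t_0$ with $C_0(\gamma/\alpha)^{t_0}\leq\epsilon/2$, and apply Proposition \ref{prop:key}.
For $n\geq T$, \eqref{eq:growth} gives
\[
\Theta(x_{n-T})=\max_{t_0\leq t\leq T}\gamma^th_H(x_{n-t})\leq\tfrac\epsilon2\,h_H(x_n).
\]
We also have $m\leq\frac\epsilon2h_H(x_n)$ for large $n$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Let $\End_d\subset\P^a$ be the open subset parametrizing endomorphisms of $\P^N$ of degree $d$, and let $\P^b$ parametrize forms of degree $\delta$. Put
\[
X=\P^N\times\P^a\times\P^b,\qquad U=\P^N\times\End_d\times\P^b,
\]
and use the Segre embedding. Define
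\[
\mathbf f(z,f,F)=(f(z),f,F),\qquad Y=\{F(z)=0\}\subset X.
\]
The morphism $\mathbf f\colon U\to U$ is finite and surjective. Its multiplicities are those of the individual maps $f$.
Apply Lemma \ref{lem:uniformmult} to $\mathbf f$ with $\alpha=d$, and let $E$ be the union of the resulting closed set with $X\setminus U$.
Then \eqref{eq:ebound} holds with some $\beta<d$.

Let $\Sigma\subset\P^a\times\P^b$ be the image of $Y\cap E$, a closed subset.
The hypothesis on $(f,F)$ says exactly that $(f,F)\notin\Sigma$.
Write $\mathcal H=h(f)+h(F)+1$. Since $Y\cap E$ is supported in $\P^N\times\Sigma$, Liouville's inequality gives
\[
\lambda_{Y\cap E,v}(z,f,F)\ll\lambda_{\Sigma,v}(f,F)+1\ll\mathcal H\qquad(v\in S).
\]

Fix $\gamma\in(\beta,d)$, choose $t_0$ with $\#S\cdot(\gamma/d)^{t_0}\leq\epsilon$, and apply Proposition \ref{prop:key}.
If $z=f^T(y)$, then $h(f^{T-t}(y))\leq d^{-t}h(z)+O(\mathcal H)$ by \eqref{eq:CS}. Thus
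\[
\Theta(y,f,F)\leq(\gamma/d)^{t_0}h(z)+O(\gamma^T\mathcal H).
\]
Finally $\lambda_{Y,v}(z,f,F)=\lambda_{F,v}(z)+O(1)$.
None of the implied constants depends on $(y,f,F)$. Summing Proposition \ref{prop:key}(2) over $v\in S$ proves the theorem.
\end{proof}

\begin{ex}
The subvarieties $V_i$ in Theorem \ref{thm:main}(1) cannot be omitted.
Let $g$ be a rational function of degree at least $2$ without periodic critical points, and let $f=g\times g$ on $\P^1\times\P^1$. The exceptional set is empty.
Take $x=(a,a)$, where $a$ has infinite orbit, and $Y=\{(b,b)\}$.
The orbit lies on the diagonal, and $h_Y(x_n)=h(g^n(a))+O(1)$ for large $n$.
\end{ex}

\section{A gap principle}\label{sec:gap}

In this section $K$ is a global field of any characteristic, and no conjecture is assumed.

\begin{thm}\label{thm:gap}
Let $f\colon X\to X$ be a finite surjective self-morphism of a nice variety over $K$. Let $x\in X(K)$, and let $E\subset X$ be a closed subset.
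Suppose that \eqref{eq:growth} and \eqref{eq:ebound} hold with $1<\beta<\alpha$.
Let $Y\subset X$ be a proper closed subscheme of dimension $r\geq0$, and let $v$ be a place.
Then, for $1\leq\tau\leq L$, the number of $n\leq L$ for which $x_n=f^n(x)$ satisfies \eqref{eq:bad} is
\[
O\bigl(\tau(\log(2L/\tau))^{r+1}\bigr).
\]
\end{thm}

Implied constants in this section may depend on all the data except $\tau$ and $L$.
The idea is as follows. Suppose that $x_{n+k}$ is close to a subscheme $Z$ and that $x_n$ is close to $Y$.
If $k$ is large, Liouville's inequality shows that the components of $f^{-k}(Z)$ lying in $Y$ cannot account for the closeness of $x_n$ to $f^{-k}(Z)$.
We discard them and intersect the rest with $Y$, which lowers the dimension.
Successive intersections with bounds for degree and height are a standard device in transcendence theory. For an earlier use of effective elimination to count visits of orbits to subvarieties, see \cite{DOSS}.

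\subsection{Ideal quotients}
Fix an embedding $X\subset\P^M$, with coordinates $T_0,\dots,T_M$.
Here the height of a form $P$ means $\sum_{u\in M_K}\log\max\{1,\|P\|_u\}$.
For $B\geq2$, a family $\bP$ of forms has \emph{size at most $B$} if it has at most $B$ members, each of degree and height at most $B$.
For $z\in\P^M(K)$ put
\[
\ell_P(z)=-\log\frac{|P(z)|_v}{\|z\|_v^{\deg P}},\qquad
\ell_{\bP}(z)=\min_{P\in\bP}\ell_P(z).
\]

\begin{lem}\label{lem:colon}
There is a constant $c$, depending only on $M$ and $K$, such that the following hold for every family $\bP$ of size at most $B$ and all $z\in\P^M(K)$.
\begin{enumerate}
\item If a form $\Gamma$ has size at most $B$, then the ideal $(\bP):\Gamma$ is generated by a family $\bQ$ of size at most $B^c$ with
\[
\ell_{\bQ}(z)+\ell_\Gamma(z)\geq\ell_{\bP}(z)-B^c.
\]
\item If $\bP$ has no common zero in $\P^M(\KK)$, then $\ell_{\bP}(z)\leq B^c$.
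\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider the relations $Q\Gamma=\sum_{P\in\bP}A_PP$.
By the theorem of Hermann and Seidenberg (see \cite[\S3]{Asc}), the module of these relations is generated by relations whose entries have degree at most $(2B)^{2^{M+1}}$.
We may take the generators to be homogeneous.
In each of the relevant degrees, the relations are the solutions of a linear system with $B^{O(1)}$ equations and unknowns, whose entries are coefficients of $\Gamma$ and $\bP$.
By Cramer's rule, the solution space has a basis of height $B^{O(1)}$.
Let $\bQ$ consist of the forms $Q$ occurring in these bases.
The inequality follows by evaluating the relations at $z$.

(2) Put $b=(M+1)\lfloor B\rfloor$. By Macaulay's theorem, $(\bP)$ contains all forms of degree $b$.
Apply (1) to $\Gamma=T_i^b$, where $|z_i|_v=\|z\|_v$, so that $\ell_\Gamma(z)=0$.
Then $\bQ$ contains a non-zero constant of height $B^{O(1)}$. Hence $\ell_{\bQ}(z)\leq B^{O(1)}$.
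\end{proof}

We also need equations for the iterates of $f$.
For large $a$, choose sections $\sigma_j$ generating $\O_X(a)\otimes f^*\O(-1)$, and lift the sections $\sigma_j\cdot f^*T_i$ to forms of degree $a$.
This gives finitely many $(M+1)$-tuples of forms. Let $\mathcal T_k$ be the set of their $k$-fold composites.
At each point of $X$, every $\Phi\in\mathcal T_k$ either vanishes or represents $f^k$, and some $\Phi$ does not vanish.
The forms occurring in $\mathcal T_k$ make up a family of size $e^{O(k)}$. Moreover,
\begin{equation}\label{eq:tuples}
\Bigl|\log\frac{\max_{\Phi\in\mathcal T_k}\|\Phi(z)\|_v}{\|z\|_v^{a^k}}\Bigr|\leq e^{O(k)}
\qquad(z\in X(K),\ k\geq1).
\end{equation}
For $k=1$ this holds because $X(K_v)$ is compact, and the general case follows by iteration.

\subsection{Chains of close returns}
Fix $A\geq2$. A sequence of integers $n_0>n_1>\dots>n_s$ is an \emph{$s$-chain} if its gaps $k_i=n_{i-1}-n_i$ satisfy
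\[
k_i\geq Ak_{i-1}\quad(1\leq i\leq s),\qquad\text{where }k_0=\tau.
\]

\begin{prop}\label{prop:chain}
Under the hypotheses of Theorem \ref{thm:gap}, there are $A\geq2$, $\eta>0$ and $n_*$, independent of $\tau\geq1$, with the following property.
If $u\geq n_*$, then the integers in $[u,(1+\eta)u]$ which satisfy \eqref{eq:bad} contain no $(r+1)$-chain.
\end{prop}

\begin{proof}
Write $h_n=h_H(x_n)$. By \eqref{eq:growth}, $h_n\gg\alpha^n$.
Fix generators of the homogeneous ideals of $X$, $Y$ and $E$. We call them the equations of these subschemes. If $E=\emptyset$, its only equation is $1$.
Suppose that $n_0>\dots>n_{r+1}$ is such a chain. All $k_i$ are at most $\eta u$.
We shall choose $A$ large first, then $\eta$ small, and then $n_*$ large.

We claim that there is a constant $c_1\geq1$, independent of these choices, such that for $0\leq i\leq r+1$ there is a family $\bP_i$ containing the equations of $X$ with the following properties:
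\begin{enumerate}
\item[(a)] $\bP_i$ has size at most $e^{c_1k_i}$;
\item[(b)] the subscheme $Z_i\subset X$ defined by $\bP_i$ has dimension at most $r-i$;
\item[(c)] $\ell_{\bP_i}(x_{n_i})\geq\frac12e^{-\tau}h_{n_i}$.
\end{enumerate}
Granting this, $Z_{r+1}$ is empty. Lemma \ref{lem:colon}(2) and (c) give $h_{n_{r+1}}\leq e^{O(\eta u)}$. This contradicts $h_{n_{r+1}}\gg\alpha^u$.

For $i=0$, take the equations of $X$ and $Y$. Here (c) follows from \eqref{eq:bad}, since $e^{-\tau}h_{n_0}$ is large.
Now let $\bP_i$ be given, with $i\leq r$. Put
\[
n'=n_i,\qquad n=n_{i+1},\qquad k=n'-n,\qquad B=e^{c_1k_i}.
\]
We take $A\geq c_1$, so that $B\leq e^k$. The implied constants below use only this bound on $B$, and so do not depend on $c_1$.

\emph{Construction.}
Let $\bP'$ consist of the equations of $X$ and the forms $P\circ\Phi$, for $P\in\bP_i$ and $\Phi\in\mathcal T_k$.
It defines the scheme-theoretic inverse image $f^{-k}(Z_i)$ and has size $e^{O(k)}$. By \eqref{eq:tuples},
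\begin{equation}\label{eq:pull}
\ell_{\bP'}(x_n)\geq\ell_{\bP_i}(x_{n'})-e^{O(k)}.
\end{equation}

Since $x_n\notin Y$, some equation $F$ of $Y$ does not vanish at $x_n$. By \eqref{eq:bad} and Liouville's inequality,
\begin{equation}\label{eq:F}
\tfrac12e^{-\tau}h_n\leq\ell_F(x_n)\leq O(h_n).
\end{equation}
By \eqref{eq:bad} for $n'$ and by \eqref{eq:tuples}, there are an equation $G$ of $E$ and a tuple $\Phi\in\mathcal T_k$ with
\begin{equation}\label{eq:G}
\ell_{G\circ\Phi}(x_n)\leq h_{n'}^{1/2}+e^{O(k)}.
\end{equation}
Put
\[
\Gamma=\bigl(F^{\lceil C_1\beta^k\rceil}\cdot(G\circ\Phi)\bigr)^{\lfloor B^M\rfloor},
\]
a form of size $e^{O(k)}$. Let $\bQ$ generate $(\bP'):\Gamma$ as in Lemma \ref{lem:colon}(1).
Let $\bP_{i+1}$ consist of $\bQ$, $F$ and the equations of $X$.
Its size is $e^{O(k)}$. This fixes $c_1$ and proves (a).

\emph{Proof of} (b).
Since $(\bP')\subset(\bQ)$, we have $Z_{i+1}\subset f^{-k}(Z_i)$.
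Suppose that $Z_{i+1}$ has a component of dimension $r-i$, with generic point $\xi$.
As $f$ is finite, $\xi'=f^k(\xi)$ is a generic point of $Z_i$.

The local ring of $Z_i$ at $\xi'$ has length at most $B^M$. Indeed, over $\KK$, a component of $Z_i$ of codimension $j$ in $\P^M$ is a proper component of the intersection of $j$ general forms of degree $\lfloor B\rfloor$ in $(\bP_i)$, and the refined B\'ezout theorem \cite[\S12.3]{Ful} applies. Therefore
\begin{equation}\label{eq:bezout}
\m_{\xi'}^{\lfloor B^M\rfloor}\subset\I_{Z_i,\xi'}.
\end{equation}

Regard forms as elements of $\O_{X,\xi}$ by dehomogenizing.
Near $\xi$, the tuple $\Phi$ is a multiple, by a regular function, of a non-vanishing tuple representing $f^k$.
So if $\xi'\in E$, then $G\circ\Phi\in\m_{\xi'}\O_{X,\xi}$.
If $\xi'\notin E$, then $F^{\lceil C_1\beta^k\rceil}\in\m_{\xi'}\O_{X,\xi}$ by \eqref{eq:mult} and \eqref{eq:ebound}, because $F\in\m_\xi$.
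In either case \eqref{eq:bezout} shows that $\Gamma$ lies in the ideal of $f^{-k}(Z_i)$ at $\xi$.
Hence $(\bP'):\Gamma$ contains a form which does not vanish at $\xi$. This contradicts $\xi\in Z_{i+1}$.

\emph{Proof of} (c).
Combine Lemma \ref{lem:colon}(1) with \eqref{eq:pull}, \eqref{eq:F}, \eqref{eq:G} and $h_n\leq C_0\alpha^{-k}h_{n'}$. Since $\tau\leq k$, there is a constant $c_2$ such that
\[
\ell_{\bQ}(x_n)\geq e^{-\tau}h_{n'}
\Bigl(\tfrac12-c_2\,e^\tau B^M(\beta/\alpha)^k-e^{c_2k}h_{n'}^{-1/2}\Bigr).
\]
We have $e^\tau B^M\leq e^{(1+c_1M)k/A}$ and $k\geq A$.
So, for large $A$, the first subtracted term is at most $1/8$, and $h_{n'}\geq2h_n$.
For small $\eta$ and large $n_*$, the second subtracted term is also at most $1/8$. Thus
\[
\ell_{\bQ}(x_n)\geq\tfrac14e^{-\tau}h_{n'}\geq\tfrac12e^{-\tau}h_n.
\]
Together with \eqref{eq:F}, this proves (c).
\end{proof}

\begin{lem}\label{lem:count}
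Let $1\leq\tau\leq L$. A set $\mathcal N$ of integers which has diameter at most $L$ and contains no $(r+1)$-chain has
$O_{A,r}\bigl(\tau(\log(2L/\tau))^r\bigr)$ elements.
\end{lem}

\begin{proof}
If $r=0$, the diameter is less than $A\tau$. Let $r\geq1$ and $a=\min\mathcal N$.
For $u\geq\tau$, the set $\mathcal N\cap[a+u,\,a+(1+1/A)u]$ contains no $r$-chain.
Indeed, the last gap of such a chain would be at most $u/A$, and appending $a$ would give an $(r+1)$-chain.
The interval $[a+\tau,a+L]$ is covered by $O_A(\log(2L/\tau))$ intervals of this form, and $[a,a+\tau]$ contains at most $2\tau$ integers.
The lemma follows by induction on $r$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:gap} and \ref{thm:sparse}}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
There are $O(\tau)$ integers $0\leq n\leq\max\{n_*,\tau\}$.
The remaining $n\leq L$ are covered by $O(\log(2L/\tau))$ intervals $[u,(1+\eta)u]$ with $u\geq n_*$.
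By Proposition \ref{prop:chain} and Lemma \ref{lem:count}, each of these contains $O(\tau(\log(2L/\tau))^r)$ integers $n\leq L$ satisfying \eqref{eq:bad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
The hypotheses of Theorem \ref{thm:gap} hold by \eqref{eq:growth} and Lemma \ref{lem:uniformmult}.
If $Y\cap E=\emptyset$, then $\min\{\lambda_{Y,v},\lambda_{E,v}\}$ is bounded.
Since $h_H(x_n)\gg\alpha_f(x)^n$, the second condition in \eqref{eq:bad} then implies the third for all but $O(\tau)$ values of $n$.
\end{proof}

The following example is modeled on the failure of the Skolem--Mahler--Lech theorem in positive characteristic (see \cite{Der}).

\begin{ex}\label{ex:charp}
Let $r\geq0$, let $q\geq r+2$ be a prime power, and let $c_0,\dots,c_r\in\F_q^\times$ be distinct.
Take $K=\F_q(u)$, with $v$ the place $u=0$, and put
\[
X=(\P^1)^{r+1},\qquad
f(z_0,\dots,z_r)=(z_i^q+c_iz_i)_{i},\qquad
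x=(u,\dots,u).
\]
Let $E=X\setminus\A^{r+1}$. The map $f$ is \'etale on $f^{-1}(\A^{r+1})=\A^{r+1}$, and $h_H(x_n)\asymp q^n$.
So Theorem \ref{thm:gap} applies with $\alpha=q$ and any $\beta\in(1,q)$.
The coordinates of $x_n$ are $v$-integral, so $\lambda_{E,v}(x_n)$ is bounded.

The vectors $\mathbf c_j=(c_0^j,\dots,c_r^j)$, $0\leq j\leq r$, form a basis of $\F_q^{r+1}$.
Let $\Lambda$ be the linear form with $\Lambda(\mathbf c_0)=1$ and $\Lambda(\mathbf c_j)=0$ for $1\leq j\leq r$.
Define $\mathbf c_{r+1}$ in the same way, and let $Y$ be the closure of the hyperplane $\Lambda(z)=\Lambda(\mathbf c_{r+1})u$. Then $\dim Y=r$.

Let $n=q^{a_0}+\dots+q^{a_r}$ with $0\leq a_0<\dots<a_r$, and let $\varphi$ be the $q$-th power map.
For $c\in\F_q$ we have
\[
(\varphi+c)^n=\prod_{j=0}^r\bigl(\varphi^{q^{a_j}}+c\bigr)
=\varphi^n+\sum_{j=1}^rc^j\psi_j+c^{r+1},
\]
where the $\psi_j\in\F_q[\varphi]$ do not depend on $c$. Therefore
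\[
\Lambda(x_n)-\Lambda(\mathbf c_{r+1})u=u^{q^n}.
\]
So $x_n\notin Y$ and $\lambda_{Y,v}(x_n)\asymp h_H(x_n)$ for all large $n$ of this form.
There are $\gg(\log L)^{r+1}$ such $n\leq L$. Hence the exponent in Theorem \ref{thm:gap} cannot be lowered for any $r$.
\end{ex}

\begin{que}
Let $K$ be a number field, let $\alpha_f(x)>1$, and let $\beta>\max_{y\in Y}e_{f,-}(y)$.
Is $\lambda_{Y,v}(x_n)=O(\beta^n)$ for all $n$ with $x_n\notin Y$?
The proof of Theorem \ref{thm:main} gives no rate, because it keeps $t$ fixed as $n\to\infty$.
\end{que}

\begin{thebibliography}{99}

\bibitem{Asc}
M.~Aschenbrenner, \emph{Ideal membership in polynomial rings over the integers}, J. Amer. Math. Soc. \textbf{17} (2004), 407--441.

\bibitem{survey}
R.~Benedetto et al., \emph{Current trends and open problems in arithmetic dynamics}, Bull. Amer. Math. Soc. \textbf{56} (2019), 611--685.

\bibitem{CS}
G.~S.~Call and J.~H.~Silverman, \emph{Canonical heights on varieties with morphisms}, Compositio Math. \textbf{89} (1993), 163--205.

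\bibitem{DOSS}
C.~D'Andrea, A.~Ostafe, I.~E.~Shparlinski and M.~Sombra, \emph{Reductions modulo primes of systems of polynomial equations and algebraic dynamical systems}, Trans. Amer. Math. Soc. \textbf{371} (2019), 1169--1198.

\bibitem{dFEI}
T.~de Fernex, L.~Ein and S.~Ishii, \emph{Divisorial valuations via arcs}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 425--448.

\bibitem{Der}
H.~Derksen, \emph{A Skolem--Mahler--Lech theorem in positive characteristic and finite automata}, Invent. Math. \textbf{168} (2007), 175--224.

\bibitem{DS}
T.-C.~Dinh and N.~Sibony, \emph{Super-potentials of positive closed currents, intersection theory and dynamics}, Acta Math. \textbf{203} (2009), 1--82.

\bibitem{Ful}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{HS}
L.-C.~Hsia and J.~H.~Silverman, \emph{A quantitative estimate for quasiintegral points in orbits}, Pacific J. Math. \textbf{249} (2011), 321--342.

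\bibitem{Hua}
K.~Huang, \emph{Generalized greatest common divisors for orbits under rational functions}, arXiv:1702.03881.

\bibitem{HX}
K.~Huang and J.~Xie, \emph{Integral points on the orbits for endomorphisms of projective spaces}, arXiv:2612.23912.

\bibitem{KS}
S.~Kawaguchi and J.~H.~Silverman, \emph{Dynamical canonical heights for Jordan blocks, arithmetic degrees of orbits, and nef canonical heights on abelian varieties}, Trans. Amer. Math. Soc. \textbf{368} (2016), 5009--5035.

\bibitem{Mat23}
Y.~Matsuzawa, \emph{Growth of local height functions along orbits of self-morphisms on projective varieties}, Int. Math. Res. Not. IMRN \textbf{2023}, no.~4, 3533--3575.

\bibitem{Mat20}
Y.~Matsuzawa, \emph{Vojta's conjecture, heights associated with subschemes, and primitive prime divisors in arithmetic dynamics}, arXiv:2012.04693.

\bibitem{Mat24}
Y.~Matsuzawa, \emph{Existence of arithmetic degrees for generic orbits and dynamical Lang--Siegel problem}, arXiv:2407.03097.

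\bibitem{Mat25}
Y.~Matsuzawa, \emph{Growth of generalized greatest common divisors along orbits of self-rational maps on projective varieties}, arXiv:2507.05027.

\bibitem{OAI}
OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, December 11, 2026 (as cited in arXiv:2612.27652).

\bibitem{San}
K.~Sano, \emph{Growth rate of ample heights and the dynamical Mordell--Lang conjecture}, Int. J. Number Theory \textbf{14} (2018).

\bibitem{Sil87}
J.~H.~Silverman, \emph{Arithmetic distance functions and height functions in Diophantine geometry}, Math. Ann. \textbf{279} (1987), 193--216.

\bibitem{Sil93}
J.~H.~Silverman, \emph{Integer points, Diophantine approximation, and iteration of rational maps}, Duke Math. J. \textbf{71} (1993), 793--829.

\bibitem{Voj87}
P.~Vojta, \emph{Diophantine approximations and value distribution theory}, Lecture Notes in Math. \textbf{1239}, Springer, 1987.

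\bibitem{Yas15}
Y.~Yasufuku, \emph{Integral points and relative sizes of coordinates of orbits in $\P^N$}, Math. Z. \textbf{279} (2015), 1121--1141.

\end{thebibliography}

\end{document}
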